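# Relic Abundance from Cosmic Pair Annihilation with Full Off-Shell Dynamics

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the relic abundance of a heavy stable boson from the two-time Hartree equation on which Matsumoto and Yoshimura based their off-shell enhancement. Memory, off-shell propagation and pair coherence are all retained. For the regulated model at weak coupling $\lambda$, we prove that the yield obeys the Lee–Weinberg equation with a small *relative* error, even when it lies far below the density of virtual particles. The frozen yield is the Boltzmann value up to a fraction $\lambda^2+1/\eta$, times a power of the regulator, where $\eta$ is the usual ratio of annihilation rate to expansion rate. The proposed enhancement is therefore absent. The virtual part of the occupation number depends only on the instantaneous temperature and does not freeze out.

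---

A thermal relic freezes out at an exponentially small density, so a correction to its kinetic equation that is merely small in the coupling could dominate the answer. Matsumoto and Yoshimura [1,2] argued that off-shell processes supply such a correction and invalidate the standard estimate [3]. Their *equilibrium* density was criticized in [4–7], where the power-law terms were attributed to virtual particles and Boltzmann-suppressed densities were defined to all orders. Both [6] and [7] close by asking for the corresponding kinetic equation.

Rate equations have since been obtained by linear response [8], by the gradient and quasiparticle approximations [9], and by nonrelativistic effective theory [10]. Closest to our approach is the WKB solution of the two-time equations in [11], which neglects terms of order width/energy in the full propagator. To our knowledge, none of these works bounds the neglected terms relative to the relic density over a Hubble time. We prove such a bound, starting from the Hartree model of [1].

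We begin with the results. For $Y=n/T^3$ and $x=M/T$, the Boltzmann equation is

$$
\frac{dY_B}{dx}=-\eta(x)\,(Y_B^2-Y_{\rm eq}^2),\tag{1}
$$

with $\eta(x)\simeq\eta/x^2$ for the interaction $\frac\lambda2\varphi^2\chi^2$. In [1] a term $\delta/x$, with $\delta\propto\lambda^2$, is added to $Y_{\rm eq}^2$. This raises the final yield from $(\ln\eta)/\eta$ to about $(\delta/2\eta)^{1/3}$.

We use conformal time $t$ and scale factor $1/T$. The bath then has unit temperature, and the comoving density is $Y$. In the radiation era $dx/dt=MH/T^2\equiv\epsilon$ is constant. Write $\omega_k^2=k^2+m(t)^2$, where $m$ is the comoving mass. Let $W_k(t,s)=\langle\varphi_{-k}(s)\varphi_k(t)\rangle$, and let

$$
D_q(\tau)=\int\frac{d\nu}{2\pi}\,\hat D_q(\nu)e^{-i\nu\tau}
$$

be the similarly ordered connected correlator of $\lambda\chi^2$. Before any slow-variation or Markov approximation, the Hartree model is the Kadanoff–Baym equation

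$$
KW=\Sigma W+SR^\dagger,\qquad K=\partial_t^2+\omega_k(t)^2,\tag{2}
$$

$$
S_k(t,s)=\int_q D_{k-q}(t-s)W_q(t,s),\qquad R=2\theta(t-s)\,{\rm Im}\,W,\qquad \Sigma=2\theta(t-s)\,{\rm Im}\,S .
$$

The products in (2) are integrals over an intermediate time. The kernels $W$ and $S$ are Hermitian and isotropic.

A single parameter $\ell\ge2$ regulates the model, with $\int_q=\int_{|q|\le\ell}d^3q/(2\pi)^3$. We put $\alpha=\lambda^2$. The notation $A\lesssim B$ or $A=O(B)$ means $|A|\le\ell^CB$, with a constant $C$ independent of $\lambda,\epsilon,\ell$, momentum and time. Our assumptions are as follows.

(i) The bath is thermal, $\hat D_q(-\nu)=e^\nu\hat D_q(\nu)\ge0$. It has finite memory, $|D_q|+|\partial_\tau D_q|\lesssim\alpha e^{-|\tau|/\ell}$. Also $\hat D_q(\nu)+\hat D_q(-\nu)\gtrsim\alpha$ for $|\nu|\le3\ell$.

(ii) For $t\ge0$ we have $e^{-\ell}\le e^{-m}\le\alpha^{1/4}$, $|\dot m|\lesssim\epsilon$ and $|\ddot m|\lesssim\epsilon^2$, where $e^{-\ell}\le\epsilon\le\alpha^{5/4}$.

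(iii) For $t\le-1$ the field is free and stationary, with occupation numbers $O(\alpha^{1/4})$. The coupling and $\dot m$ are switched on smoothly during $[-1,0]$, the former by a factor $\zeta(t)\zeta(s)$ in $S$.

The bath of [1] has spectral function $4\pi r_\chi$ in their notation, and it meets (i) once its edges are rounded. Cap the even function $4\pi r_\chi\coth(\nu/2)$ at $\alpha\ell$, restrict it to $|\nu|\le4\ell$, convolve it with the normalized profile $\propto(1+\ell^2\nu^2/4)^{-2}$, and divide by $e^\nu+1$. The convolution supplies the factor $(1+2|\tau|/\ell)e^{-2|\tau|/\ell}$ in time, and its tails supply the lower bound. The rounding disappears as $\ell\to\infty$.

To count particles we filter out the positive frequencies with a Fermi function at the bath temperature. Let $P$ be the convolution with symbol $p$, where

$$
p(\nu)=\frac1{1+e^{-\nu}},\qquad P(\tau)=\tfrac12\delta(\tau)-\tfrac i2\,{\rm PV}\frac1{\sinh\pi\tau}.
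$$

Define

$$
U=PW,\qquad j_k(t)=i(\partial_t-\partial_s)U_k\big|_{s=t},\qquad F_k={\rm Re}\,j_k+e^{-\omega_k},\qquad Y=\int_kF_k .\tag{3}
$$

Equation (20) below shows that $F_k$ is the weight of the particle pole. A frequency-weighted count was proposed for equilibrium in [7]. We write $f_k=(\partial_t\partial_s+\omega_k^2)W_k|_{s=t}/2\omega_k-\frac12$ for the occupation number used in [1]. Finally, with $\rho(\nu)=\hat D(-\nu)-\hat D(\nu)$, set

$$
Y_{\rm eq}=\int_ke^{-\omega_k},\qquad \psi_k=\frac{e^{-\omega_k}}{Y_{\rm eq}},\qquad \sigma=\int_k\!\int_q\psi_k\psi_q\,\frac{\rho_{k-q}(\omega_k+\omega_q)}{4\omega_k\omega_q}.
$$

Thus $\sigma$ is the on-shell average $\langle\sigma_av\rangle T^2$, and $\eta(x)=\sigma/\epsilon$. By (i), $\alpha\lesssim\sigma\lesssim\alpha$.

There is a constant $C_0$, depending only on the constants in (i)–(iii), such that the following three statements hold whenever $\lambda\ell^{C_0}\le1$.

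**(A)** *Equation (2) has a unique global solution. Put $B=|Y|+Y_{\rm eq}+\epsilon/\alpha$. At all times after a transient of length $t_1\lesssim1/\alpha$,*

$$
F_k=Y\psi_k+O\big((\alpha+B)B\big),\tag{4}
$$

*and there is a function $y=Y+O(\alpha B)$ with*

$$
\frac{dy}{dt}=-\sigma\Big[\,y^2-Y_{\rm eq}^2+O\big((\alpha+B)B^2\big)\Big].\tag{5}
$$

**(B)** *Let $\epsilon\le\lambda^3$ and $x=x_i+\epsilon t$, with $e^{-x_i}=\lambda^{1/2}$. Let $m^2=x^2+\lambda/12$ for $x\le\ell/2$, after which $m$ levels off. Start from the Bose distribution, and solve (1) with $Y_B(x_i)=Y_{\rm eq}(x_i)$. Then*

$$
\left|\frac Y{Y_B}-1\right|\lesssim\lambda^2+Y_B\qquad\text{for }x_i+1\le x\le\ell/2 .\tag{6}
$$

**(C)** *Take two histories obeying (i)–(iii) with the same bath and the same bound $\epsilon$. Compare them at any two times after $t_1$ at which their masses agree. Then*

$$
f_k-F_k=f_k'-F_k'+O\big((\alpha+B+B')(B+B')\big).\tag{7}
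$$

The floor $\epsilon/\alpha$ in $B$ is of order $1/\eta$, the scale of the relic yield itself. Hence (5) leaves no room for a source $\delta/x$. Kinetic equilibrium, eq. (4), is derived and need not be assumed. The condition $\epsilon\le\lambda^3$ holds throughout the region $0.73\,\delta^{1/3}>(\ln\eta)^{1.6}\eta^{-2/3}$, $\eta>e$, in which [1] finds off-shell dominance.

For example, take the rounded bath, $\epsilon=\lambda^\beta$ with any fixed $\beta>3$, and $\ell=(\ln\lambda)^2$. As $\lambda\to0$ the regulator is removed, $\sigma\simeq\lambda^2/16\pi x^2$, and $\eta=\lambda^2/16\pi\epsilon$. Freeze-out occurs at $x\simeq\ln\eta\ll\ell$. The standard asymptotics of (1) [3,12] and eq. (6) then give, at $x=\ell/2$,

$$
Y=Y_B\,\big[1+O(\lambda^2+\eta^{-1})\big]\simeq\frac{\ln\eta}{\eta}.\tag{8}
$$

The yield of [1] is too large by a factor that diverges as $\lambda^{-2(\beta-3)/3}/\ln\eta$.

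Statement (C) shows that this conclusion does not depend on our way of counting. The number $f_k$ does contain virtual pairs at order $\lambda^2$, and they may outnumber the relic particles by any power of $\lambda$. Their contribution is nevertheless the same in every history, to an accuracy finer than the relic density. Only $F_k$ retains a record of the expansion.

These results concern the regulated Hartree equation, not the full field theory. The expansion is followed up to $x=\ell/2$, which may be as large as a small power of $1/\lambda$. We have not evaluated $C_0$, so the bounds are asymptotic and give no numerical error bar at a specified coupling.

We now give the derivation. It rests on an algebraic identity, which we prove first. For a bounded Lipschitz function $w(\tau)$ and $u=Pw$,

$$
P(Dw)=\bar Du+P\big[(D-\bar D)u\big],\tag{9}
$$

where products with $D$ are pointwise. For $w=e^{-i\nu'\tau}$ this is the relation

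$$
p(\nu)\hat D(\nu-\nu')=\mathcal M(\nu,\nu')\,p(\nu'),\qquad \mathcal M=p(\nu)\hat D(\nu-\nu')+p(-\nu)\hat D(\nu'-\nu),
$$

which follows from (i). The general case follows by superposition and dominated convergence.

Since $p(-\nu)=1-p(\nu)$, the transpose of $P$ is $1-P$. Multiply (9) for $w_q$ by $w_k$ and integrate. The result is $\int d\tau\,[Du_qw_k-(D-\bar D)u_qu_k]$. The symmetry $k\leftrightarrow q$ then gives

$$
Q[w]\equiv\int_k\!\int_q\!\int d\tau\,\big[w_kP(D_{k-q}w_q)-u_kD_{k-q}w_q\big]
=\int_k\!\int_q\!\int d\tau\,(\bar D-D)_{k-q}\,u_ku_q .\tag{10}
$$

We shall see that $Q$ is the total collision rate of a stationary correlator. It is *exactly quadratic in the filtered correlator*, whatever the off-shell shape of $w$. It remains to show that $U$ is of the size of the yield, and that the time dependence of $W$ spoils (10) only by a total derivative and a small quadratic remainder.

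The first step is existence. Equation (2) is of Volterra type, so Picard iteration gives a unique local solution, which continues as long as it stays bounded. For given $S$, the solution is $RSR^\dagger$ plus a positive kernel from the initial state. The product $D(t-s)W(t,s)$ of positive kernels is positive, so the iteration preserves positivity. Equation (2) also preserves the canonical commutator.

Suppose for now that

$$
\sup_kf_k\le\alpha^{1/5}\quad\text{on }[0,t_*].\tag{11}
$$

We shall improve this bound below. Switch off the coupling and $\dot m$ during $[t_*,t_*+1]$. This leaves the earlier evolution unchanged and defines $W$ at all times. By positivity, $W$, $\partial_tW$, $\partial_sW$ and $\partial_t\partial_sW$ are $O(1)$ everywhere. Hence $KW=O(\alpha)$ and $\dot f=O(\alpha)$. Terms caused by the switching will be $O(\alpha h)$, where $h(t)=e^{-d(t)/20\ell}$ and $d(t)$ is the distance from $t$ to the complement of $(0,t_*)$.

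The second step is a local description of nearly free kernels. A *weight* is a positive function $g$ with $|\dot g|\le g/20\ell$. For a kernel, $G=O(g)$ will mean

$$
|\partial_t^i\partial_s^jG_k(t,s)|\lesssim g(s)\,e^{|t-s|/10\ell},\qquad i,j\le1 .
$$

For a source $KG$, only $i=0$ is required. All the time integrals below converge, because $D$ and $P$ decay as $e^{-|\tau|/\ell}$ and $e^{-\pi|\tau|}$, and no term has more than two growing factors. The principal value in $P$ acts only on functions that are Hölder continuous in $t$.

At a base point $s$, with $\omega=\omega_k(s)$, define four amplitudes $G_{\pm\pm}(s)$ by matching $G,\partial_tG,\partial_sG,\partial_t\partial_sG$ at $(s,s)$ to

$$
G^0(t,t')=\frac1{2\omega}\sum_{\iota,\iota'=\pm}G_{\iota\iota'}\,e^{-i\iota\omega(t-s)+i\iota'\omega(t'-s)} .
$$

We compare $G$ and $G^0$, with their derivatives, at $t'=s$. If $KG=O(g)$ and the amplitudes are $O(g')$, then

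$$
G=G^0+O(g+\epsilon g'),\tag{12}
$$

and this bound also holds for $i=2$. To prove it, apply Duhamel's formula in $t$ to $G$ and $\partial_sG$. The solutions of the homogeneous equation grow at a rate $O(\epsilon)\ll1/\ell$, and they differ from those at frozen $\omega$ by $O(\epsilon)$ in the weighted sense.

For kernels a dot will mean $\partial_t+\partial_s$. The definitions give

$$
\dot G(s,s)=-i(G_{+-}-G_{-+}),\qquad \partial_t\dot G(s,s)=KG(s,s)-\omega(G_{+-}+G_{-+}).\tag{13}
$$

They also give $j=U_{++}-U_{--}$, $W_{++}=f$ and $W_{--}=1+f$. By positivity, $|W_{+-}|^2\le f(1+f)$. Applying (12) to $W$, we find

$$
W=\frac{e^{i\omega(t-s)}}{2\omega}+O(\alpha^{1/10}),\qquad j=p(\omega)f-p(-\omega)(1+f)+O(\alpha).\tag{14}
$$

The third step fixes the relaxation rate and the weight. The elastic scattering operator

$$
(Lj)_k=\int_q\frac{\hat D_{k-q}(\omega_k-\omega_q)\,j_q-\hat D_{k-q}(\omega_q-\omega_k)\,j_k}{4\omega_k\omega_q}
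$$

conserves $\int_kj_k$ and annihilates $\psi$. For $|k|\le1$ we have $\omega_k-\omega_q\le1$, so by (i) the gain kernel has a uniform lower bound $\gtrsim\alpha$. Let $4\gamma$ be the integral of this lower bound over $|k|\le1$. Then $\alpha\lesssim\gamma\lesssim\alpha$.

Splitting off this uniform part, as in Doeblin's argument, shows that the evolution generated by $L(t)$ contracts functions of zero integral at rate $4\gamma$ in $L^1$. The loss rate is at least $4\gamma$ and the gain kernel is $O(\alpha)$. One use of Duhamel's formula therefore gives decay $O(e^{-3\gamma t})$ in the supremum norm.

Let $E(\tau)=e^{-\gamma\tau}$ for $\tau\ge0$ and $E(\tau)=e^{\tau/20\ell}$ for $\tau<0$. Define

$$
b(t)=\sup_{t'}E(t-t')\Big[\sup_k|j_k(t')|+e^{-m(t')}+\frac\epsilon\alpha+\mathbf 1_{t'\notin(0,t_*)}\Big].
$$

This is a weight. It satisfies $b(t)\ge E(t-t')b(t')$, $h\le b$, $\epsilon\le\alpha b$ and $b\lesssim1$.

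The fourth step is the main estimate,

$$
U=O(b),\qquad Z\equiv\dot W=O(\alpha b).\tag{15}
$$

Let $X'$ and $X$ be the smallest constants for which $U$ and $Z$ are bounded by $X'b$ and $X\alpha b$ in the weighted sense. They are finite, because (2) bounds the higher derivatives of $W$ and $b\ge\epsilon/\alpha$. Put $\Delta=\alpha b(1+X'+\alpha X)$. For any kernel,

$$
[P,G](t,s)=\int d\tau\,P(\tau)\,\big[G(t-\tau,s)-G(t,s+\tau)\big],
$$

so this commutator is bounded by $\dot G$. Equation (9), applied at fixed $s$, shows that $V\equiv PS$ is bounded by $O(\alpha X'b+\alpha h)\,e^{-|t-s|/2\ell}$. From (2) and its adjoint we obtain

$$
KU=[\omega^2,P]W+\Sigma U+[P,\Sigma]W+VR^\dagger,
$$

$$
KZ=-2\omega\dot\omega W+\dot\Sigma W+\Sigma Z+\dot SR^\dagger+S\dot R^\dagger,\tag{16}
$$

$$
\frac{dj}{dt}=i\big([\omega^2,P]W+P\Sigma W-U\Sigma^\dagger+VR^\dagger-PRS\big)(t,t).\tag{17}
$$

All three right sides are $O(\Delta)$, where for the last term we use $PRS=RV+[P,R]S$. By (12), $U$ and $Z$ equal their free forms up to $O(\Delta)$. We must therefore bound their amplitudes.

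Since $\dot U=PZ$, eq. (13) gives $U_{\pm\mp}=O(\Delta+X\alpha b)$. Next apply to $U$ the filter with symbol $g_-(\nu)=(\omega-\nu)e^{-(\nu+\omega)^2}/2\omega$, which is $1$ at $-\omega$ and $0$ at $\omega$. In the strip $|{\rm Im}\,\nu|\le1$ we have $|p(\nu)|\le e^{{\rm Re}\,\nu}$. The symbol $g_-p/p(-\omega)$ therefore has a kernel $O(e^{-|\tau|})$. Evaluating the filtered kernel at $(s,s)$, once from $U^0$ and once from $W^0$, gives

$$
U_{--}+U_{-+}=p(-\omega)\big[1+f+W_{-+}+O(\alpha)\big]+O(\Delta).\tag{18}
$$

Together with $U_{++}=j+U_{--}$, this proves $X'\lesssim1+\alpha X$.

The kernel $Z$ is Hermitian and the equal-time commutator is constant. Hence $Z^0$ is real, with $Z_{++}=Z_{--}=a$ and $Z_{+-}=\overline{Z_{-+}}=c$. We have

$$
dj/dt=i(\partial_t-\partial_s)PZ|_{s=t}=a\tanh(\omega/2)+O(\Delta),
$$

so $a=O(\Delta)$.

The amplitude $c=(\omega+i\partial_t)(\omega+i\partial_s)Z|_{s=t}/2\omega$ describes coherent pair oscillations. Differentiation gives

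$$
\dot c+2i\omega c=\frac i\omega(\omega+i\partial_s)\,{\rm Re}\,KZ\big|_{s=t}+O(\epsilon X\alpha b).
$$

The first term of (16) contributes a source $z=O(\epsilon)$, with $\dot z=O(\epsilon^2+\epsilon h+\epsilon X\alpha b)$. We remove it by setting $\tilde c=c-z/2i\omega$. In the other terms we replace $Z$ by $Z^0$, and $W$ by its vacuum form (14). The term $S\dot R^\dagger$ then vanishes, because $Z^0$ is real. The term $\Sigma Z$ is diagonal in momentum, and the remaining two are integral operators. Thus

$$
\frac{d\tilde c_k}{dt}=-(2i\omega_k+i\kappa_k+\Gamma_k)\tilde c_k+\int_q\big(A_{kq}\tilde c_q+A'_{kq}\tilde c_q^{\,*}\big)+O\big(\alpha\Delta+\alpha^{21/10}Xb+\alpha h\big).\tag{19}
$$

Here $\kappa$ is real. The coefficients $\kappa,A,A'$ depend on time only through $m$, and they are $O(\alpha)$ together with their $m$-derivatives. The damping rate is

$$
\Gamma_k=\frac1{\omega_k}{\rm Im}\!\int_0^\infty\! d\tau\,\Sigma_k^{\rm vac}(\tau)e^{i\omega_k\tau}
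=\int_q\frac{\hat D_{k-q}(\omega_q-\omega_k)-\hat D_{k-q}(\omega_q+\omega_k)}{4\omega_k\omega_q}\ge3\gamma ,
$$

since the second term is $O(\alpha e^{-2m})$.

The integral terms in (19) dephase. To use this, pass to the variable

$$
\tilde c_k-\int_q\left[\frac{A_{kq}\tilde c_q}{2i(\omega_k-\omega_q)+\alpha}+\frac{A'_{kq}\tilde c_q^{\,*}}{2i(\omega_k+\omega_q)}\right].
$$

The density of states is $O(1)$ and $\ln(1/\alpha)\le\ell$. Therefore

$$
\int_q(|\omega_k-\omega_q|+\alpha)^{-1}\lesssim1,\qquad \int_q(|\omega_k-\omega_q|+\alpha)^{-2}\lesssim1/\alpha .
$$

The new variable differs from $\tilde c$ by $O(\alpha\sup|\tilde c|)$. It obeys (19) without the integral terms, with an extra error $O((\alpha^2+\epsilon)\sup|\tilde c|)$ that is already covered by the error shown there.

Integrate this equation from $t=0$, where $c=O(\alpha)$. We have

$$
\int_0^te^{-3\gamma(t-t')}b(t')\,dt'\le \frac{b(t)}{2\gamma},\qquad \int_0^te^{-3\gamma(t-t')}h(t')\,dt'\lesssim b(t),
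$$

so $c=O(\Delta+\alpha^{11/10}Xb)$ on $[0,t_*]$. The bound extends to all times. Outside this interval $b\ge1$, while $|c|$ changes by $O(\alpha)$ during each switching and is otherwise constant.

We conclude that $X\lesssim1+X'+\alpha^{1/10}X$. Combined with $X'\lesssim1+\alpha X$ and $\lambda\ell^{C_0}\le1$, this proves (15).

The fifth step is kinetic equilibrium. Put

$$
\mu=\min(b,\alpha^{1/5}),\qquad r=\alpha b+\mu^2 .
$$

By (11) and (14), $j=O(\mu)$ and $f=O(\alpha+\mu)$. By (13) and (15), $W_{+-}=O(\alpha)$. Since $U-U^\dagger=[P,W]$, we also have ${\rm Im}\,j=O(\alpha b)$. Equations (12) and (18) now give

$$
W=\frac{e^{i\omega(t-s)}}{2\omega}+O(\alpha+\mu),\qquad
U=\frac{Fe^{-i\omega(t-s)}+e^{-\omega}e^{i\omega(t-s)}}{2\omega}+O(r).\tag{20}
$$

The kernel $\tau P(\tau)$ has symbol $-ip'=-ip(1-p)$. The first term of (17) is therefore

$$
2\omega\dot\omega\,[(1-P)U](t,t)+O(\epsilon^2+\epsilon h)=-\frac d{dt}e^{-\omega}+O(\epsilon r+\epsilon h).\tag{21}
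$$

In the other terms, commute $P$ up to $W$ or $S$, at a cost $O(\alpha^2b+\alpha h)$, and insert (20). The amplitudes can be evaluated at time $t$, because $dj/dt=O(\alpha b)$. The terms with $\Sigma$ give $-\Gamma_kj_k$.

In the terms with $R$, the part of $U$ that is even in frequency cancels, because $\mathcal M(-\nu,-\nu')=\mathcal M(\nu,\nu')$. What remains is

$$
\int_q\frac{\mathcal M(\omega_k,\omega_q)-\mathcal M(-\omega_k,\omega_q)}{4\omega_k\omega_q}\,j_q .
$$

The numerator is $\hat D(\omega_k-\omega_q)+O(\alpha e^{-m})$. Hence $dj/dt=Lj+O(\alpha r+\alpha h)$.

Put $N=Y-Y_{\rm eq}={\rm Re}\int_kj_k$. The function $r$ decays at a rate of at most $2\gamma$, and $N\dot\psi=O(\alpha r)$. The contraction property of $L$ then gives, on $[0,t_*]$,

$$
j_k=N\psi_k+O(r+\alpha^{1/4}e^{-3\gamma t}),\qquad \dot N=O(\alpha r+\alpha h).\tag{22}
$$

Insert (22) in the definition of $b$. Since $r\lesssim\alpha^{1/5}b$, both $E(t-t')r(t')$ and $E(t-t')|N(t')-N(t)|$ are $O(\alpha^{1/5}b(t))$, and they can be absorbed on the left. Also $E(t-t')e^{-m(t')}\le e^{-m(t)}$, because $|\dot m|\ll\gamma$. Therefore

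$$
b\lesssim B+e^{-\gamma t}+h .
$$

Choose $t_1=2\ell/\gamma$. On the *interior* interval $t_1\le t\le t_*-40\ell^2$, both $e^{-\gamma t}$ and $h$ are at most $\epsilon^2$. There $b\lesssim B\lesssim b$, switching terms are negligible, and (22) implies (4).

The sixth step is the number balance. The bound on $\dot N$ in (22) is linear in $b$, so it may far exceed the annihilation rate. We now show that the linear part is a total derivative.

Fix an interior time $t$ and let $w(\tau)=W(t+\tau,t)$. Write $2\,{\rm Im}\,W(t,s)$ as $i[W(s,t)-W(t,s)]$, and likewise for $S$. Let $\Sigma^t$ and $R^t$, and their transposes, be the convolution kernels obtained when $W$ is replaced by the stationary kernel $w$.

Each of the last four terms in (17) has the form $PGH$ or $PHG$. Here $H$ is $W$ or $S$, and $G$ is the accompanying retarded or advanced kernel. As $P$ commutes with $G^t$,

$$
PHG=G^tPH+(PH)(G-G^t)-[G^t,PH],
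$$

$$
PGH=G^tPH+(G-G^t)(PH)^\dagger+[P,(G-G^t)H].\tag{23}
$$

At $(t,t)$ the first terms involve only $w$. Let $S^t=\int_qDw_q$, and let a check denote $\tau\to-\tau$. The retarded minus advanced kernels are $i(\check S^t-S^t)$ and $i(\check w-w)$. The first terms thus sum to

$$
\big[(PS^t)*(\check w-w)-(\check S^t-S^t)*Pw\big](0)=\int d\tau\,\big[w\,PS^t-S^tPw\big].
$$

The integral of this over $k$ is exactly $Q[w]$.

The middle terms in (23) are $O(\alpha^2b^2)$. Indeed, (15) gives $\Sigma-\Sigma^t=O(\alpha^2b)$ and $R-R^t=O(\alpha b)$, and these multiply $U=O(b)$ and $V=O(\alpha b)$ respectively.

For the commutators we use an identity valid for any convolution kernel $\Phi$:

$$
[\Phi,\Psi](t,t)=\frac d{dt}J_t(\Phi,\Psi),\qquad J_t(\Phi,\Psi)=-\int d\tau\,\Phi(\tau)\int_{t-\tau}^t ds\,\Psi(s,s+\tau).
$$

In every case $J_t=O(\alpha b)$. It plays the role of the back-flow term of off-shell transport theory [13]. Since $G^t$ itself depends on $t$, we must still bound $J_t(\partial_tG^t,PH)$ and $J_t(P,(\partial_tG^t)H)$.

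The first is $O(\alpha^2b^2)$, for the same reason as the middle terms. In the second, replace $\Psi(s,s+\tau)$ by $\Psi(t-\tau,t)$, at a cost $O(\alpha^3b^2)$. The $s$-integral then turns $P(\tau)$ into $\tau P(\tau)$, which is the operator $-i(1-P)P$. This commutes with $\partial_tG^t$ and reaches $H$. The result again contains $PH$, and so it too is $O(\alpha^2b^2)$.

Collecting these terms and (21), we have

$$
\frac d{dt}(Y-{\rm Re}\,J)={\rm Re}\,Q[w]+O(\alpha br),\qquad J=O(\alpha b).
$$

Now use (10), with $u(\tau)=U(t+\tau,t)$ given by (20). The Fourier transform of $\bar D-D$ is the odd function $\rho$, so

$$
Q=-\int_k\!\int_q\frac{\rho(\omega_k+\omega_q)\,(F_kF_q-e^{-\omega_k-\omega_q})+2\rho(\omega_k-\omega_q)\,F_ke^{-\omega_q}}{4\omega_k\omega_q}+O(\alpha br).
$$

Insert $F=Y\psi+O(r)$. The second term vanishes by antisymmetry, and the first becomes $-\sigma(Y^2-Y_{\rm eq}^2)$. With $y=Y-{\rm Re}\,J$, this is (5) on the interior interval.

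The last step in the proof of (A) is to improve (11). Initially $N=O(\alpha^{1/4})$. Up to $t_1$, eq. (22) allows $N$ to change only by $O(\alpha^{2/5})$.

On the interior interval, positivity gives $0\le(PWP)(t,t)=(PU)(t,t)+O(\alpha b)$. By (20), $F_k\ge-O(r)$. If $y$ is negative, it follows that $|y|\lesssim\alpha^{1/5}B$, and hence $|y|\lesssim\alpha^{1/4}$. If instead $y\ge\ell^C\alpha^{1/4}$ for a suitable $C$, eq. (5) makes $\dot y$ negative. Thus $N=O(\alpha^{1/4})$ throughout this interval.

Equations (22) and (14) then give $f=O(\alpha^{1/4})$. The last $40\ell^2$ units of time add only $O(\alpha)$. So (11) holds with $\frac12\alpha^{1/5}$ on the right, and by continuity it holds for every $t_*$. The solution is global, and the estimates apply with $t_*=\infty$. This proves (A).

We turn to (B). Since $Y_{\rm eq}$ decreases, $Y_B\ge Y_{\rm eq}$. Since $d(1/Y_B)/dt\le\sigma$ and $t\le\ell/\epsilon$, we also have $Y_B\gtrsim\epsilon/\alpha$. Put $\xi=Y_B/y-1$. While $|\xi|\le\frac12$ we have $B\lesssim Y_B$, and (1) and (5) give

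$$
\dot\xi=-\sigma\Big(Y_B+\frac{Y_{\rm eq}^2}y\Big)\xi+O\big(\sigma Y_B(\alpha+Y_B)\big).
$$

For the Bose distribution, (14) gives $N(0)=O(\alpha)$. Hence $N(t_1)=O(\alpha^{2/5})$ and $\xi(t_1)=O(\alpha^{3/20})$.

Let $I(t)=\int_{t_1}^t\sigma Y_B\,dt'$. For $t'<t$, eq. (1) implies $Y_B(t')e^{-I(t)+I(t')}\le Y_B(t)$. Also $Y_B\le1$. Therefore

$$
|\xi(t)|\lesssim\alpha^{3/20}e^{-I(t)}+\alpha+\int_0^\infty dI'\,\min\big(Y_B(t),e^{-I'}\big).
$$

The integral equals $Y_B(1-\ln Y_B)\lesssim Y_B$. In particular, $|\xi|$ never reaches $\frac12$. For $x\ge x_i+1$ we have $I\gtrsim\alpha^{5/4}/\epsilon\ge\alpha^{-1/4}$, so $e^{-I}\le\alpha$. This proves (6).

Finally we prove (C). Translate the two histories so that the masses agree at a common time $t_0$. Let $G=W-W'$, and take the weight $g(s)=(b+b')(t_0)\,e^{|s-t_0|/20\ell}$. Let $X$ now be the smallest constant for which $G$ is bounded by $Xg$.

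The masses differ by $O(\epsilon|t-t_0|)$, so subtracting the two copies of (2) gives $KG=O(\alpha g(1+X))$. By (15), $\dot G=O(\alpha g)$, and (13) then gives $G_{\pm\mp}=O(\alpha g(1+X))$. The equal-time commutators agree, so $G_{++}=G_{--}$. Equation (12) yields

$$
j-j'=G_{++}\tanh(\omega/2)+O\big(\alpha g(1+X)\big).
$$

The left side is $O(g)$. Hence $X\lesssim1+\alpha X$, and so $X\lesssim1$. At $t_0$ we have $G_{++}=f-f'$, ${\rm Re}(j-j')=F-F'$ and $1-\tanh(\omega/2)=O(g)$, with $g\lesssim B+B'$. This gives (7) and completes the derivation.
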